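\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\begin{document}
\title[Supertrace divergence terms]{A short computation of the supertrace
divergence terms for the Witten Laplacian on a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the supertrace coefficient $a_{m+1,m}^{d+\delta}$ of the Witten
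Laplacian with absolute boundary conditions by counting degrees and solving a
scalar heat equation on a half line. This gives a short proof of a theorem of
Gilkey, Kirsten, and Vassilevich, and it corrects one family of constants in
their statement.
\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric on a compact $m$ dimensional manifold $M$ with
smooth boundary, and let $\phi\in C^\infty(M)$ be arbitrary. Put
$d_\phi:=e^{-\phi}de^\phi$ and let $\delta_{\phi,g}$ be its formal adjoint. We
study the {\it Witten Laplacian} $\Delta_{\phi,g}:=(d_\phi+\delta_{\phi,g})^2$
with {\it absolute boundary conditions}: the normal components of $\omega$ and of
$d\omega$ vanish on $\partial M$. Let $e_m$ be the inward unit geodesic normal.
The {\it supertrace heat asymptotics} are defined by the following expansion as
$t\downarrow0$, in which $f\in C^\infty(M)$ and $p$ is the form degree:
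\begin{multline*}
\sum_p(-1)^p\Tr_{L^2}(fe^{-t\Delta^p_{\phi,g}})\sim\sum_{n\ge0}t^{(n-m)/2}
\Big\{\int_Mf\,a_{n,m}^{d+\delta}(\phi,g)\,dx\\
+\sum_\ell\int_{\partial M}\nabla_{e_m}^\ell f\cdot
a_{n,m,\ell}^{d+\delta}(\phi,g)\,dy\Big\}.
\end{multline*}
The terms with $n<m$ vanish, and those with $n=m$ are the Chern--Gauss--Bonnet
integrands. This is due to Patodi \cite{Pa71} for closed manifolds, to Gilkey
\cite{G75a} for manifolds with boundary, and to Gilkey, Kirsten, Vassilevich, and
Zelnikov \cite{GKVZ} for $\phi\ne0$. Our subject is the next order $n=m+1$, which
was treated by Gilkey, Kirsten, and Vassilevich \cite{GKV}.

We work in a local orthonormal frame and sum over repeated indices. The indices
$i,j,k,l$ of a tensor run from $1$ to $m$; the tangential indices $a,b,\dots$ run
from $1$ to $m-1$. The curvature tensor has $R_{1221}=1$ on the unit sphere, and
$L_{ab}:=g(\nabla_{e_a}e_b,e_m)$ is the second fundamental form. We write `;' and
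`:' for covariant derivatives formed with the Levi-Civita connections of $M$ and
of $\partial M$. For tuples $U,V$ of equal length, put
$\varepsilon_V^U:=\det(\delta_{u_rv_s})$. As in \cite{GKV}, $I,J$ are $m$ tuples,
$A,B$ are tangential $m-1$ tuples, and
$$\mathcal{R}_{V,s}^{U,t}:=R_{u_su_{s+1}v_{s+1}v_s}\cdots R_{u_{t-1}u_tv_tv_{t-1}},
\qquad\mathcal{L}_{B,s}^{A,t}:=L_{a_sb_s}\cdots L_{a_tb_t},$$
with empty products equal to $1$. Set
\begin{align*}
\mathcal{F}^k&:=\varepsilon_B^A\,\mathcal{R}_{B,1}^{A,2k}\mathcal{L}_{B,2k+1}^{A,m-1},\qquad
\mathcal{H}^k:=\varepsilon_B^A\,\phi_{;a_1b_1}\mathcal{R}_{B,2}^{A,2k+1}\mathcal{L}_{B,2k+2}^{A,m-1},\\
\mathcal{D}^k&:=\varepsilon_B^A\{\mathcal{R}_{B,1}^{A,2k}
R_{a_{2k+1}a_{2k+2}b_{2k+2}m}\mathcal{L}_{B,2k+3}^{A,m-1}\}_{:b_{2k+1}},\\
c(k,j)&:=\{(8\pi)^k\,k!\,j!\,\vol(S^j)\}^{-1}.
\end{align*}

\begin{theorem}\label{main}\
\begin{enumerate}
\item If $m=2\bar m+1$, then $\displaystyle a_{m+1,m}^{d+\delta}(\phi,g)=
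\frac{1}{\sqrt\pi(8\pi)^{\bar m}\bar m!}\,\varepsilon_J^I\phi_{;i_1j_1}\mathcal{R}_{J,2}^{I,m}$.
\item For every $m$,
\begin{align*}
a_{m+1,m,0}^{d+\delta}(\phi,g)&=\frac1{\sqrt\pi}\sum_{2k\le m-2}c(k,m-2k-2)\,\mathcal{H}^k\\
&\quad+\frac1{4\sqrt\pi}\sum_{2k\le m-3}c(k,m-2k-2)\,\mathcal{D}^k.
\end{align*}
\item For every $m$ and every $\ell\ge0$,
$$a_{m+\ell,m,\ell}^{d+\delta}(\phi,g)=
\pi^{\ell/2}\sum_{2k\le m-1}c(k,m-2k-1+\ell)\,\mathcal{F}^k.$$
\end{enumerate}
\end{theorem}

With $\ell=1$, this is Theorem 1.2 of \cite{GKV}, {\it with a correction}. In the
arXiv version of that paper, which is the one we have consulted, the second sum in
Assertion (2) has the factor $\frac1{2\sqrt\pi}$ and the range $2k<m-3$. In that
form the assertion is false for every $m\ge3$. Remark \ref{correction} gives a
counterexample, checks our constants against the known heat coefficients of orders
$4$ and $5$, and locates the two slips. The case $\ell=0$ of Assertion (3) is the
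boundary index density, which we therefore derive rather than assume.

The only earlier proof we know is that of \cite{GKV}. It first finds a spanning
set for the relevant invariants, using Weyl's second main theorem \cite{We46} and
Gilkey's computation of the cohomology of the complex of form valued invariants
\cite{G75b}. It then finds the constants from the local index theorem, product
formulas, two families of curved examples, and two variational formulas. Similar
methods are used in \cite{AG21,GKVb}.

We do not classify invariants, and we need neither Weyl's second theorem, nor the
cohomology computation, nor the local index theorem. We apply the Berezin--Patodi
cancellation lemma \cite{BGV,Pa71} to the general form of the heat coefficients.
In the main terms all the endomorphisms may then be treated as commuting
variables, so a single flat scalar problem gives all the constants. The other
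terms never have to be computed: their sum always integrates to zero, and it has
so simple a shape that this forces it to vanish.

Cancellation combined with a Robin problem on a half space was used for the index
density by Br\"uning and Ma \cite{BM06}; see also the probabilistic treatment in
\cite{DH21}. From \cite{GKV} we take two ideas: that the vanishing of the integral
constrains $a_{m+1,m,0}^{d+\delta}$, and that the constants of the $\mathcal{D}^k$
can be detected by varying a potential in the normal direction.

Section \ref{S2} collects the standard facts that we quote. The degree count is
carried out in Section \ref{S3}, two special cases are computed in Section
\ref{S4}, and the pieces are assembled in Section \ref{S5}.

\section{The general form of the heat trace asymptotics}\label{S2}

Let $V$ be a bundle with a fiber metric and a compatible connection of curvature
$\Omega$, and let $Du=-(u_{;ii}+Eu)$ with $E$ self-adjoint. Let $\chi$ and $S$ be
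commuting self-adjoint endomorphisms of $V|_{\partial M}$ with $\chi^2=1$, and put
$\Pi_\pm:=\frac12(1\pm\chi)$. The {\it mixed boundary condition} $\BB$ is
$$\Pi_-u=0\quad\text{and}\quad\Pi_+(u_{;m}+Su)=0\quad\text{on }\partial M.$$
A {\it letter} is a component of one of $R,E,\Omega$ or of one of their `;'
derivatives. On the boundary, the components of $L,S,\chi$ and of their `:'
derivatives are letters as well. We give $R,E,\Omega$ weight $2$, give $L,S$
weight $1$, give $\chi$ weight $0$, and add $1$ for each derivative. A {\it word}
is a product of letters, and its weight is the sum of their weights.

The following result is standard; see \cite{BG90}, \cite[\S3]{BGKV}, and
\cite{G95}. Assertion (1) comes from dimensional analysis and Weyl's first
theorem, and says nothing about the values of the coefficients. It is usually
stated with $\Pi_+S$ in place of $S$; the Leibniz rule gives our version.

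\begin{lemma}\label{general}
There is an expansion
$\Tr_{L^2}(fe^{-tD_\BB})\sim\sum_nt^{(n-m)/2}a_n(f,D,\BB)$ with
$$a_n(f,D,\BB)=\int_Mf\,a_{n,m}\,dx+
\sum_\ell\int_{\partial M}\nabla^\ell_{e_m}f\cdot a_{n,m,\ell}\,dy.$$
\begin{enumerate}
\item The invariant $a_{n,m}$ is a linear combination of traces of words of weight
$n$ whose indices are contracted in pairs; it vanishes for odd $n$. The invariant
$a_{n,m,\ell}$ is a linear combination of traces of words of weight $n-\ell-1$
whose tangential indices are contracted in pairs. The coefficients depend only on
$n,m,\ell$.
\item $\partial_s|_{s=0}\,a_n(1,D-sf,\BB)=a_{n-2}(f,D,\BB)$.
\end{enumerate}
\end{lemma}

We fix one such universal formula for each invariant.

\begin{definition}\label{defW}
In $\sum_na_{n,m,\ell}$, keep only the words in the letters $\chi,S,E$. Treat
these letters as commuting scalars, and subtract the value at $\chi=-1$ from the
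value at $\chi=1$. Call the resulting formal power series $W_\ell(E,S)$. Define
$E_{;m}\dot W(E,S)$ in the same way from the words of $\sum_na_{n,m,0}$ which
contain $E_{;m}$ once and otherwise contain only $\chi,S,E$.
\end{definition}

Now let $V=\Lambda(M)$, and let $\ee_i$ and $\ii_i$ be exterior and interior
multiplication by $e_i$. Squaring
$d_\phi+\delta_{\phi,g}=(\ee_i-\ii_i)\nabla_{e_i}+\phi_{;i}(\ee_i+\ii_i)$ shows
that the connection of $\Delta_{\phi,g}$ is the Levi-Civita connection, so that
$\Omega_{ij}=R_{ijkl}\ee_l\ii_k$, and that $E=E_g+E_\phi$, where
\begin{equation}\label{E}
E_g=R_{ijkl}\ee_i\ii_j\ee_l\ii_k,\qquad
E_\phi=\phi_{;ij}(\ii_i\ee_j-\ee_j\ii_i)-\phi_{;i}\phi_{;i}.
\end{equation}
We have $\nabla_{e_a}e_m=-L_{ab}e_b$. Thus $\ii_m\omega=0$ on $\partial M$ implies
$\ii_m\omega_{;b}=L_{ab}\ii_a\omega$, and then
$\ii_md\omega=\ii_m\ee_m\omega_{;m}-L_{ab}\ee_b\ii_a\omega$. Absolute boundary
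conditions are therefore mixed, with
\begin{equation}\label{chi}
\chi=\ii_m\ee_m-\ee_m\ii_m,\qquad S=-L_{ab}\ee_b\ii_a,\qquad
\chi_{:a}=2L_{ab}(\ee_b\ii_m+\ee_m\ii_b).
\end{equation}
Finally, when $\phi=0$ and $f=1$, the heat supertrace does not depend on $t$
\cite{G95,MS67}. Hence
\begin{equation}\label{MS}
\int_Ma_{m+1,m}^{d+\delta}(0,g)\,dx+\int_{\partial M}a_{m+1,m,0}^{d+\delta}(0,g)\,dy=0.
\end{equation}

\section{Counting degrees}\label{S3}

Put $\nu:=m$ when studying interior invariants and $\nu:=m-1$ when studying
boundary invariants. Let $\xi_1,\eta_1,\dots,\xi_\nu,\eta_\nu$ be anticommuting
variables, and let $[\omega]$ be the coefficient of
$\eta_1\xi_1\cdots\eta_\nu\xi_\nu$ in $\omega$. Then
$[\eta_{u_1}\xi_{v_1}\cdots\eta_{u_\nu}\xi_{v_\nu}]=\varepsilon_V^U$. On the
boundary, define the commuting elements
$$\bR:=R_{abcd}\,\eta_a\xi_d\eta_b\xi_c,\qquad\bH:=\phi_{;ab}\,\eta_a\xi_b,\qquad
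\bL:=L_{ab}\,\eta_a\xi_b.$$
In the interior, define $\bR$ and $\bH$ by the same formulas with indices running
up to $m$. Define $\dot\bR$ and $\tilde\bR$ like $\bR$, using $R_{abcd;m}$ and the
curvature $\tilde R_{abcd}$ of $\partial M$.

Regard the $\xi_a$ and the $\eta_a$ as two copies of the frame $e_a$. The
Levi-Civita connection $\tilde\nabla$ of $\partial M$ then gives two
antiderivations $d':=\xi_a\tilde\nabla_{e_a}$ and $d'':=\eta_a\tilde\nabla_{e_a}$.
The Gauss equation, the second Bianchi identity on $\partial M$, and the Codazzi
equation $L_{bc:a}-L_{ac:b}=R_{abcm}$ give
\begin{equation}\label{GC}
\begin{aligned}
\tilde\bR&=\bR+2\bL^2,&\qquad d'\tilde\bR&=0,\\
2d'\bL&=R_{abcm}\,\xi_a\eta_c\xi_b,&2d''\bL&=R_{abcm}\,\eta_a\eta_b\xi_c.
\end{aligned}
\end{equation}
In this notation,
\begin{equation}\label{FHD}
\begin{gathered}
\mathcal{F}^k=[\bR^k\bL^{m-1-2k}],\qquad\mathcal{H}^k=[\bH\bR^k\bL^{m-2-2k}],\\
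\mathcal{D}^k=-2[d'(\bR^k\bL^{m-3-2k}d''\bL)].
\end{gathered}
\end{equation}

An endomorphism of $\Lambda(\mathbb{R}^m)$ has {\it degree at most $q$} if it is a
linear combination of products of the generators $\ee_i,\ii_i$, each product
having at most $q$ factors with index $i\le\nu$. Modulo lower degree, these
factors anticommute. The {\it symbol} in degree $q$ is obtained by keeping the
products with exactly $q$ such factors and substituting $\xi_i$ for $\ee_i$ and
$\eta_i$ for $\ii_i$ when $i\le\nu$. On the boundary, $\ee_m$ and $\ii_m$ remain
operators, which anticommute with the $\xi_a$ and $\eta_a$. Under composition,
degrees add and symbols multiply. Let $\Str:=\sum_p(-1)^p\Tr_{\Lambda^p}$. We
recall the Berezin--Patodi lemma.

\begin{lemma}\label{BP}
If $T$ has degree less than $2\nu$, then $\Str T=0$. If $T$ has symbol $\omega$ in
degree $2\nu$, then:
\begin{enumerate}
\item $\Str T=[\omega]$ if $\nu=m$.
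\item $\Str T=[\omega_+-\omega_-]$ if $\nu=m-1$ and
$\omega=\omega_+\Pi_++\omega_-\Pi_-+\omega_1\ee_m+\omega_2\ii_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The supertrace is multiplicative on
$\Lambda(\mathbb{R}^m)=\Lambda(\mathbb{R})\otimes\cdots\otimes\Lambda(\mathbb{R})$.
On one factor, it takes the values $0,0,0,1,-1$ on $1,\ee,\ii,\ii\ee,\ee\ii$.
\end{proof}

We split every undifferentiated $E$ as $E_0+E_1+E_\phi$ and count the three pieces
as letters of weight $2$ without indices. In the interior, $E_0:=E_g$ and
$E_1:=0$. On the boundary, $E_1$ is the sum of the terms of $E_g$ in \eqref{E} in
which the index $m$ occurs exactly once, and $E_0:=E_g-E_1$. Thus $E_1$
anticommutes with $\chi$, while $E_0$ commutes with $\chi$ and involves only the
components $R_{abcd}$ and $R_{ambm}$. The first Bianchi identity gives
$R_{ijkl}\xi_i\eta_j\xi_l\eta_k=\frac12R_{ijkl}\eta_i\xi_l\eta_j\xi_k$. Together
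with \eqref{GC}, this yields the following symbols:
\begin{equation}\label{symbols}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c|c}
\text{letter}&\chi&S&E_0&E_1&E_\phi&E_{;m}\\\hline
\text{degree}&0&2&4&3&2&4\\\hline
\text{symbol}&\chi&\bL&\frac12\bR&2(\ii_md'\bL-\ee_md''\bL)&2\bH&\frac12\dot\bR
\end{array}
\end{equation}

The span of the products of at most $q$ generators is a parallel subbundle. So $E$
and its derivatives have degree at most $4$, and $\Omega,S,\chi$ and their
derivatives have degree at most $2$. The scalar letters have degree $0$, and
$\chi_{:a}$ has degree at most $1$ by \eqref{chi}. Consequently every letter
satisfies
$$\text{degree}\le2\cdot\text{weight}-\text{defect},$$
where the {\it defect} is defined by the table
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{letter}&\chi,\ S,\ E_0&\chi_{:a},\ E_1&
E_\phi,\ E_{;i},\ \Omega_{ij},\ L_{ab},\ S_{:a},\ \chi_{:ab}&\text{all others}\\\hline
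\text{defect}&0&1&2&4
\end{array}$$
The defect of a word is the sum of the defects of its letters. Lemma \ref{BP} now
gives the rule on which the proof rests: {\it a word of weight $w$ has supertrace
zero if its defect exceeds $2(w-\nu)$; if its defect equals $2(w-\nu)$, its
supertrace is computed from the symbols of its letters.}

\begin{lemma}\label{interior}
If $m=2\bar m+1$, then
$a_{m+1,m}^{d+\delta}(\phi,g)=(4\pi)^{-m/2}\frac1{\bar m!}[2\bH(\frac12\bR)^{\bar m}]$.
\end{lemma}

\begin{proof}
Only words of defect at most $2$ matter. If such a word contains $E_{;i}$ or
$\Omega_{ij}$, then no other letter in it carries an index. A single index cannot
be contracted, and $\Omega_{ii}=0$. Hence only $E^{\bar m+1}$ contributes. Its
coefficient is $(4\pi)^{-m/2}/(\bar m+1)!$, since for constant scalar $E$ the flat
heat kernel is $(4\pi t)^{-m/2}e^{tE}$ on the diagonal.

The Weitzenb\"ock term $E_g$ commutes with the locally defined Hodge operator,
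which exchanges even and odd forms because $m$ is odd. So
$\Str E_g^{\bar m+1}=0$. There remain the $\bar m+1$ words with exactly one
$E_\phi$, each of which has supertrace $[2\bH(\frac12\bR)^{\bar m}]$.
\end{proof}

\begin{definition}
A {\it remainder} is a scalar invariant of $g$ on $\partial M$ of the form
$$[d'\bL\,d''\bL\;p(\bR,\bL)]+q(R_{abcd},L_{ab},R_{ambm}),$$
where $p$ and $q$ are polynomials which depend only on $m$. We write $\equiv$ for
equality modulo remainders.
\end{definition}

\begin{lemma}\label{boundary}
Put $\bW_\ell:=W_\ell(\frac12\bR,\bL)$ and $\dot\bW:=\dot W(\frac12\bR,\bL)$. Then:
\begin{enumerate}
\item $a_{m+\ell,m,\ell}^{d+\delta}(\phi,g)=[\bW_\ell]$.
\item $a_{m+1,m,0}^{d+\delta}(\phi,g)\equiv[2\bH\bW_0]+[\frac12\dot\bR\dot\bW]$.
\item $\mathcal{D}^k\equiv[\frac12\dot\bR\bR^k\bL^{m-3-2k}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Assertion (1) the weight is $\nu=m-1$, so only words in $\chi,S,E_0$
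contribute. Their symbols $\chi,\bL,\frac12\bR$ commute, and Lemma \ref{BP} (2)
tells us to subtract the value at $\chi=-1$ from the value at $\chi=1$. This is
the recipe of Definition \ref{defW}; the bracket selects the terms of the correct
weight.

In Assertion (2) the weight is $\nu+1$, so the defect is at most $2$. Tangential
indices occur in pairs, and $\Omega_{aa}=\Omega_{mm}=0$. The letters of positive
defect in a word must therefore form one of the following collections.
\begin{enumerate}
\item[(a)] {\it One $E_\phi$.} Arguing as above, these words contribute
$[2\bH\,(\partial_EW_0)(\frac12\bR,\bL)]$. Adding a constant $s$ to $E$ multiplies
the heat operator by $e^{ts}$, so $\partial_EW_0=W_0$ (see also Lemma \ref{half}).
\item[(b)] {\it One $E_{;m}$.} In the same way, these words contribute
$[\frac12\dot\bR\dot\bW]$.
\item[(c)] {\it None.} The entries of $\chi,S,E_0$ are polynomials in
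$R_{abcd},L_{ab},R_{ambm}$, and hence so is the supertrace.
\item[(d)] {\it One $L_{aa}$, one $\chi_{:aa}$, or a pair $\chi_{:a},\chi_{:a}$.}
By \eqref{chi}, the degree $1$ symbol of $\chi_{:a}$ is linear in $L$. On
differentiating \eqref{chi}, the term with $\tilde\nabla L$ still has degree at
most $1$, so the degree $2$ symbol of $\chi_{:aa}$ is quadratic in $L$. Thus the
supertrace is a polynomial in $R_{abcd},L_{ab}$.
\item[(e)] {\it One $E_1$.} The word anticommutes with $\chi$, so its supertrace
is zero.
\item[(f)] {\it Two letters $E_1$.} The odd elements $d'\bL$ and $d''\bL$ have
square zero. By \eqref{symbols}, the supertrace is a constant multiple of some
$[d'\bL\,d''\bL\,\bR^k\bL^j]$.
\end{enumerate}
Cases (c)--(f) give remainders, which proves Assertion (2).

For Assertion (3), apply the Leibniz rule in \eqref{FHD}. By \eqref{GC},
$d'\bR=-4\bL\,d'\bL$, so the terms in which $d'$ falls on $\bR$ or on $\bL$ are
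remainders. The last term contains
$-2d'd''\bL=R_{abcm:d}\,\eta_a\xi_d\eta_b\xi_c$. We have
$$R_{abcm:d}=R_{abcm;d}+L_{ad}R_{mbcm}+L_{bd}R_{amcm}-L_{de}R_{abce}.$$
The terms with $L$ give a remainder. The second Bianchi identity
$R_{abcm;d}-R_{abdm;c}=R_{abcd;m}$ shows that
$R_{abcm;d}\,\eta_a\xi_d\eta_b\xi_c=\frac12\dot\bR$.
\end{proof}

\section{Two special case computations}\label{S4}

The first computation supplies all the constants. Let $T^j$ be the flat torus
$(\mathbb{R}/2\pi\mathbb{Z})^j$ and let $G(u):=(4\pi t)^{-1/2}e^{-u^2/4t}$.
Integrating a Gaussian over $\mathbb{R}^{j+1}$ in polar coordinates gives
\begin{equation}\label{moment}
\int_0^\infty\frac{u^j}{j!}\,G(u)\,du=\gamma_jt^{j/2},\quad\text{where}\quad
\gamma_j:=\frac{(4\pi)^{j/2}}{j!\vol(S^j)}.
\end{equation}
For other derivations of Robin coefficients of this kind, see \cite{BFSV}.

\begin{lemma}\label{half}
We have $W_\ell(E,S)=(4\pi)^{-(m-1)/2}\,2^{-\ell}e^E\sum_{j\ge0}\gamma_{j+\ell}S^j$
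and $\dot W=W_1$.
\end{lemma}

\begin{proof}
Let $D$ act on functions on $T^{m-1}\times[0,1]$, with $E$ and $S$ constant. Let
$r$ be the last coordinate and impose the Dirichlet condition at $r=1$. At $r=0$,
take first $\chi=1$ (Robin) and then $\chi=-1$ (Dirichlet), and subtract the two
heat traces. In the expansion, the contributions of the interior and of $r=1$
cancel. Let $f_\ell(r)$ equal $r^\ell/\ell!$ near $r=0$ and vanish near $r=1$. All
letters except $\chi,S,E$ are zero. So the difference of the traces smeared with
$f_\ell$, per unit volume of the torus, has the expansion
$t^{(\ell+1-m)/2}W_\ell(tE,\sqrt t\,S)$.

By locality we may compute this expansion on a half space. On the half line, the
Dirichlet heat kernel is $G(r-r')-G(r+r')$, and the Robin heat kernel is
\cite{CJ59}
$$G(r-r')+G(r+r')+2S\int_0^\infty e^{Sz}G(r+r'+z)\,dz;$$
one integration by parts verifies that $\partial_r+S$ annihilates it at $r=0$.
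Thus the difference is asymptotic to $(4\pi t)^{-(m-1)/2}e^{tE}$ times
\begin{multline*}
\int_0^\infty\frac{r^\ell}{\ell!}\Big\{2G(2r)+2S\int_0^\infty e^{Sz}G(2r+z)\,dz\Big\}dr\\
=2^{-\ell}\sum_{j\ge0}S^j\int_0^\infty\frac{u^{j+\ell}}{(j+\ell)!}\,G(u)\,du.
\end{multline*}
Here we expanded $e^{Sz}$ and substituted $u=2r+z$. The formula for $W_\ell$ now
follows from \eqref{moment}.

Next replace $E$ by $E+sf_1$. At $r=0$ the only letter which changes is $E_{;m}$,
which becomes $s$. Apply Lemma \ref{general} (2) to both boundary conditions and
subtract. Per unit volume, the left side is the part of weight $n-4$ of $\dot W$,
and the right side is the part of weight $n-4$ of $W_1$.
\end{proof}

The second computation disposes of the remainders. Let $(Y,h)$ be a closed
Riemannian manifold of dimension $m-1$, and let $L$ and $N$ be any symmetric $2$
tensors on $Y$. Give $Y\times[0,1]$ a metric $dr^2+h_r$ with
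\begin{equation}\label{collar}
h_r=h-2rL+r^2(N+L^2)\ \text{ near }r=0,\qquad h_r=h\ \text{ near }r=1,
\end{equation}
where $(L^2)_{ab}=L_{ac}L_{cb}$. At $r=0$ the second fundamental form is $L$, and
$R_{ambm}=N_{ab}$.

\begin{lemma}\label{rigid}
Let $Q$ be a remainder which vanishes for product metrics on $Y\times[0,1]$, and
suppose that $\int_{\partial M}Q\,dy=0$ for every $(M,g)$. Then $Q=0$.
\end{lemma}

\begin{proof}
By the Gauss equation there are constants $\alpha_k$ and a polynomial $q$ with
$$Q=\sum_{2k\le m-4}\alpha_k[d'\bL\,d''\bL\,\tilde\bR^k\bL^{m-4-2k}]+q(\tilde R,L,N),$$
where $N_{ab}:=R_{ambm}$. The first hypothesis says that $q(\tilde R,0,0)=0$. So
for the metric \eqref{collar} the end $r=1$ contributes nothing, and
$\int_YQ\,dy=0$ for all $(Y,h,L,N)$.

Fix $k$ with $2k\le m-4$. Let $Y=T^{m-1-2k}\times S^{2k}$, with coordinates $y_a$
on the torus. For a positive integer $\lambda$, take $N=0$ and
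$$L=\cos(\lambda y_1)(dy_2^2+dy_3^2)+\textstyle\sum_{4\le a\le m-1-2k}dy_a^2.$$
Then $d'\bL\,d''\bL=-2\lambda^2\sin^2(\lambda y_1)\,\eta_1\xi_1\eta_2\xi_2\eta_3\xi_3$.
The $4k$ anticommuting variables belonging to the sphere occur only in
$\tilde\bR$, and $\tilde\bR$ contains no others. Hence only the summand with index
$k$ survives, and
$$Q=-2^{k+1}(2k)!\,(m-4-2k)!\;\alpha_k\lambda^2\sin^2(\lambda y_1)+q(\tilde R,L,0).$$
The last term is bounded independently of $\lambda$. Integrating and letting
$\lambda\to\infty$ gives $\alpha_k=0$.

Thus $Q=q(\tilde R,L,N)$ contains no derivatives of $L$ or $N$. Given any
$(Y,h,L,N)$, replace $(L,N)$ by $(uL,uN)$, where the smooth functions $0\le u\le1$
converge pointwise to the indicator function of a ball $O\subset Y$. Since
$q(\tilde R,0,0)=0$, dominated convergence gives $\int_Oq(\tilde R,L,N)\,dy=0$.
The ball is arbitrary, so $Q=0$.
\end{proof}

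\section{Proof of Theorem \ref{main}}\label{S5}

Assertion (1) is Lemma \ref{interior}, because
$[\bH\bR^{\bar m}]=\varepsilon_J^I\phi_{;i_1j_1}\mathcal{R}_{J,2}^{I,m}$. As
interior invariants of odd order vanish, we obtain in particular
\begin{equation}\label{zero}
a_{m+1,m}^{d+\delta}(0,g)=0\quad\text{in every dimension }m.
\end{equation}
By Lemma \ref{half},
$$\bW_\ell=\pi^{\ell/2}\sum_{k,j\ge0}(4\pi)^{(2k+j-m+1)/2}\,c(k,j+\ell)\,\bR^k\bL^j,
\qquad\dot\bW=\bW_1.$$
We substitute this in Lemma \ref{boundary} and use \eqref{FHD}. In $[\bW_\ell]$
only the terms with $2k+j=m-1$ contribute, which proves Assertion (3). In
$[2\bH\bW_0]$ we need $2k+j=m-2$, and in $[\frac12\dot\bR\bW_1]$ we need
$2k+j=m-3$. Therefore
\begin{align*}
a_{m+1,m,0}^{d+\delta}(\phi,g)&=\frac2{\sqrt{4\pi}}\sum_{2k\le m-2}c(k,m-2k-2)\,\mathcal{H}^k\\
&\quad+\frac{\sqrt\pi}{4\pi}\sum_{2k\le m-3}c(k,m-2k-2)\,\mathcal{D}^k+Q
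\end{align*}
for some remainder $Q$. It remains to verify the hypotheses of Lemma \ref{rigid}.
Since $Q$ does not involve $\phi$, we may take $\phi=0$.

Each $\mathcal{D}^k$ is a divergence on $\partial M$, so
$\int_{\partial M}Q\,dy=0$ by \eqref{MS} and \eqref{zero}. For a product metric on
$Y\times[0,1]$, we have $R_{abcm}=0$ and hence $\mathcal{D}^k=0$. The pointwise
heat supertrace is then the product of those of the two factors. That of the
interval is the Neumann kernel minus the Dirichlet kernel, which near $r=0$ is
$2G(2r)+O(t^\infty)$. As $\int_0^\infty2G(2r)\,dr=\frac12$, we find
$$Q=a_{m+1,m,0}^{d+\delta}(0,g)=\tfrac12a_{m,m-1}^{d+\delta}(0,h)=0$$
by \eqref{zero} in dimension $m-1$. Lemma \ref{rigid} now shows that $Q=0$ in
general. This proves Assertion (2). \qed

\begin{remark}\label{correction}
We compare Assertion (2) with the formula printed in \cite{GKV}. Let $m\ge3$. In
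\eqref{collar} take
$$Y=T^2\times S^{m-3},\qquad L=(1-\cos y_1)\,dy_2^2+g_{S^{m-3}},\qquad N=0.$$
At a point with $r=y_1=0$ we have $\tilde\nabla L=0$, $R=0$, and $R_{1221;m}=1$.
By \eqref{FHD}, at this point $\mathcal{D}^0=2(m-3)!$ and $\mathcal{D}^k=0$ for
$k>0$. Thus
$$a_{m+1,m,0}^{d+\delta}(0,g)=\frac1{2\sqrt\pi\,(m-2)\vol(S^{m-2})}.$$
The formula of \cite{GKV} gives $0$ if $m=3$, and twice this value if $m>3$.

The explicit heat coefficients listed in \cite[\S2]{BGKV} provide an independent
check. For $m=3$, the only term of $a_{4,3,0}$ with non-zero supertrace at this
point is $(4\pi)^{-3/2}\frac1{360}(240\Pi_+-120\Pi_-)E_{;m}$. Since
$\Str(\Pi_\pm E_{;m})=\pm2$, it gives $\frac14\pi^{-3/2}$. For $m=4$, the
corresponding term of $a_{5,4,0}$ is $(4\pi)^{-3/2}\frac{1440}{5760}E_{;m}\Pi_+S$,
which gives $\frac1{16}\pi^{-3/2}$. Both values agree with ours.

The discrepancy comes from two slips in evaluating constants, not from the method
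of \cite{GKV}. In the notation of that paper, Section 5 replaces
$\bar c^{\,3}_{n,m,0}$ by $\bar c^{\,0}_{n-2,m,0}$, whereas Lemma 4.3 there gives
$\frac12\bar c^{\,0}_{n-2,m,0}$. For $m=3$, the proof of Lemma 4.2 there accounts
for $\Tr(E_{;m})$, whose alternating sum vanishes, but not for
$\Tr(\chi E_{;m})$.
\end{remark}

\end{document}
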